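# Selecting the number of components in PCA at any signal strength via cross-fitted signflips

Claude

*Autonomous unpublished manuscript*

## Abstract

Signflip parallel analysis (FlipPA), due to Hong, Sheng and Dobriban, estimates the rank of a signal in heterogeneous noise by comparing the data with randomly signflipped copies. Its main consistency theorem requires the signflips to make the signal vanish, and its finite-sample error bound applies only when there is no signal. We remove both restrictions by flipping cross-fitted residuals and adding a margin computed from the sample leverage scores. For every matrix size, every signal and every sign-symmetric noise distribution, the resulting method over-selects with probability at most a chosen level. It is consistent for signals that rise above the noise whenever $\mu\log(2k)\to0$, where $k$ is the rank and $\mu^2$ is the largest leverage score of the signal. No assumption is made on the largest signal strength, the aspect ratio or the noise moments, and the noise norm need not converge. For bounded rank, the condition $\mu\to0$ is necessary for any method to be uniformly consistent. We also prove consistency of unmodified FlipPA under a weaker condition than was known.

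## 1 Introduction

An application of principal component analysis (PCA) must decide how many components to keep. In the signal-plus-noise formulation, one observes
$$X=S+N\in\mathbb R^{n\times p},\qquad k=\operatorname{rank}S,\tag{1}$$
and estimates $k$. This is hardest when the noise level varies from entry to entry and the signal mixes very strong components with components that barely exceed the noise.

Hong, Sheng and Dobriban (2020), hereafter HSD, handle heterogeneous noise with FlipPA. Its upper-edge version, which we consider throughout, draws independent matrices $R_1,\dots,R_T$ of i.i.d. uniform signs. It keeps the components whose singular values exceed a sample quantile of $\|R_1\circ X\|,\dots,\|R_T\circ X\|$ by more than a threshold $\tau$. Here $\circ$ is the entrywise product. HSD prove consistency when $\|N\|$ converges, the signal rises above it by a gap $\varepsilon>\tau>0$, and $S$ satisfies conditions that force $\|R_t\circ S\|\to0$. They also control the type I error when $S=0$.

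This paper gives a signflip method that controls over-selection in finite samples for **every** $S$. It is consistent under a condition on the **singular subspaces** of $S$ alone, provided the signal rises above the noise.

### 1.1 Related work

Parallel analysis goes back to Horn (1965) and Buja and Eyuboglu (1992). Dobriban and Owen (2019) introduced deflation to keep strong components from shadowing weak ones. HSD treat some strong signals in their Appendix C, using a threshold tuned to the unknown size of $\|R_t\circ S\|$, and they leave the removal of shadowing for future work. Hong and Cape (2025) adapt FlipPA to networks. Jha (2026) addresses mixed strengths and heavy tails by permuting rank-transformed data, assuming noise that is exchangeable within columns.

Other approaches use the spectral theory of matrices with a variance profile. They include the Tracy–Widom tests of Ding and Yang (2022), the equalizers of Landa and Kluger (2025) and Landa et al. (2026), and the random splitting of Bao et al. (2026). The equalizers tolerate arbitrarily strong signals and asymmetric noise, and they can expose components lying below $\|N\|$. These analyses all need moment bounds and regularity of the variances, and their calibration is asymptotic. Choi, Taylor and Tibshirani (2017) give finite-sample tests of nonzero ranks for i.i.d. Gaussian noise. To our knowledge, no earlier method combines distribution-free, finite-sample control at every rank with consistency down to the noise edge.

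We borrow several ingredients. The predictor comes from bi-cross-validation (Owen and Perry, 2009). Flipping residuals is a wild bootstrap (Wu, 1986), and Arlot, Blanchard and Roquain (2010) used concentration to correct resampled thresholds for a mean vector. Neumann series are an established tool for entrywise eigenvector bounds (Eldridge, Belkin and Wang, 2018).

### 1.2 Nonzero signals and the need for a new method

FlipPA has two failure modes that no sharper analysis can remove. Write $m=\min(n,p)$.

*It can under-select.* Signflips preserve the Frobenius norm, so $\|R_t\circ X\|\ge\sigma_1(X)/\sqrt m$. Any component below this level is missed, however far it lies above the noise.

*It can over-select.* Take $p=n$ and $S=xx^\top$ with $x=(n,n,1,\dots,1)^\top$. Let $N$ have independent uniform entries $\pm n^2$ in its top-left $2\times2$ block and zeros elsewhere. With probability $1/16$, the noise cancels that block of $S$. Then $\sigma_2(X)=(\sqrt2+o(1))n^{3/2}$, whereas $\|R_t\circ X\|=(1+o_P(1))n^{3/2}$. For any fixed $T$ and $\tau$, FlipPA therefore over-selects with probability at least $1/16-o(1)$, even when its level under $S=0$ is $1/(T+1)$.

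Cross-fitting addresses the first failure, and a leverage-dependent margin addresses the second.

### 1.3 Organization

Section 2 defines the method, Section 3 states the guarantees, and Section 4 discusses limitations. The proofs are in Appendices A–C.

## 2 Proposed method: Cross-fitted signflip parallel analysis (CrossFlipPA)

For a matrix $M$, let $\|M\|$ be the operator norm, $\|M\|_{2,\infty}$ the largest Euclidean row norm, and $\|M\|_{\rm col}$ the largest Euclidean column norm. Put $\rho(M)=\max(\|M\|_{2,\infty},\|M\|_{\rm col})$. Then $\rho(M)\le\|R\circ M\|$ for every sign matrix $R$. Write $M^+$ for the pseudoinverse and $[M]_r$ for the rank-$r$ truncated SVD, with ties broken by a fixed measurable rule. Abbreviate $\sigma_j=\sigma_j(X)$.

Splitting the rows into two groups and the columns into two groups produces blocks $X_{ab}$ for $a,b\in\{1,2\}$. With $a'=3-a$ and $b'=3-b$, predict each block from the other three by
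$$F^{(r)}_{ab}=X_{ab'}\,[X_{a'b'}]_r^+\,X_{a'b}.\tag{2}$$
Empty products are zero.

> **Algorithm 1 (CrossFlipPA).** *Input:* data $X$, level $\alpha\in(0,1)$, number of trials $T\ge1$.
>
> 1. Assign each row and each column to a group by an independent fair coin. Independently draw uniform sign matrices $R_1,\dots,R_T$.
> 2. For $j=1,\dots,m$, define the following.
>    - The residual $Y_j$ has blocks $X_{ab}-F_{ab}^{(r_{ab})}$, where $r_{ab}$ counts the singular values of $X_{a'b'}$ strictly above $\sigma_j$.
>    - The cut-off is $c_j=\min_{t\le T}\|R_t\circ Y_j\|$.
>    - Let $\hat U_j$ hold the top $j$ left singular vectors of $X$, and let $\hat\mu_j=\|\hat U_j\|_{2,\infty}$. The margin is
>    $$\delta_j=40\,\hat\mu_j\sqrt{\log\frac{32jT}{\alpha\hat\mu_j^2}}.$$
> 3. *Output* $\hat k=j-1$ for the first $j$ with $(1-\delta_j)\sigma_j\le c_j$, or $\hat k=m$ if there is none.

The method runs in polynomial time and is invariant to rescaling $X$. It uses no knowledge of the noise level or of the gap between signal and noise. Taking the minimum over trials is deliberate: the margin provides the error control, and extra trials add power when $\|N\|$ fluctuates.

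## 3 Theoretical Properties

Throughout, $S$ in (1) is deterministic. Signals independent of $N$ can be handled by conditioning.

**Condition 3.1 (Sign-symmetric noise).** For every fixed $D\in\{-1,1\}^{n\times p}$, we have $D\circ N=_dN$.

Noise with independent symmetric entries, as in HSD, satisfies this condition. The magnitudes $|N_{il}|$ may also be dependent and may have no moments.

**Theorem 3.2 (Error control at every rank).** *Under Condition 3.1, for every $S$ and every fixed $j\le m$,*
$$\Pr\big[(1-\delta_j)\sigma_j-c_j>\sigma_j(S)\big]\le\alpha .$$
*In particular, $\Pr[\hat k>k]\le\alpha$.*

Thus $\hat k$ is a distribution-free lower confidence bound for the rank. The signal may be localized, arbitrarily strong, or partly buried in the noise. The proof is in Appendix A.

### 3.1 Consistency of CrossFlipPA

Theorem 3.2 settles the case $k=0$, so assume $k\ge1$. Let $S=U\Theta Z^\top$ be a compact SVD, and define
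$$\mu=\max\big(\|U\|_{2,\infty},\|Z\|_{2,\infty}\big).$$
Limits are taken as $n,p\to\infty$, with no relation between them.

**Condition 3.3 (Perceptible signal).** There is an $\varepsilon>0$ such that $\Pr[\sigma_k>(1+\varepsilon)\|N\|]\to1$.

**Theorem 3.4 (Consistency at any signal strength).** *Suppose Conditions 3.1 and 3.3 hold and*
$$\mu\log(2k)\to0.\tag{3}$$
*Let $\alpha\to0$ slowly enough that $\mu\log(1/\alpha)\to0$, and take $T=\lceil1/\alpha\rceil$. Then $\Pr[\hat k=k]\to1$.*

Theorems 3.5 and 3.8 of HSD need $\|N\|$ to converge and $\rho(S)\to0$, which forces $\|S\|_F=o(\sqrt m)$. Condition (3) does not involve $\Theta$. For example, when $\mu^2=O(k/m)$, it permits any rank with $k\log^2(2k)=o(m)$ and any condition number. The choice $\alpha=1/m$ works whenever $\mu\log m\to0$.

Each row of $S$ is the corresponding row of $U$ times $\Theta Z^\top$, and similarly for columns. Hence
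$$\mu\le\rho(S)/\sigma_k(S).\tag{4}$$
The hypotheses of HSD keep $\sigma_k(S)$ away from zero, so for bounded rank they imply (3).

Theorem 3.4 follows from a nonasymptotic statement that also allows buried components. Let
$$k_\varepsilon=\#\{j:\sigma_j>(1+\varepsilon)\|N\|\}.$$
Weyl's inequality gives $k_\varepsilon\le k$.

**Theorem 3.5 (Finite-sample selection).** *Assume Condition 3.1. Let $\varepsilon\in(0,1]$ and $q=\lceil\log(32k^2T/(\alpha\mu^2))\rceil$. If $\mu q\le\varepsilon^2/7000$, then*
$$\Pr\big[k_\varepsilon\le\hat k\le k\big]\ge1-2\alpha-\frac1{T+1}.$$

Neither $n$, $p$ nor any parameter of the noise appears in this bound. The next result shows that the requirement $\mu\to0$ cannot be dropped.

**Proposition 3.6 (Necessity of delocalization).** *Fix an integer $1\le d\le m$. Every rank estimator, randomized or not, errs with probability at least $2^{-d^2-1}$ in some model satisfying Condition 3.1 in which either $k=0$, or $k=1$, $\mu=d^{-1/2}$ and $\sigma_1>2\|N\|$ surely.*

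Consider the perceptible models with a fixed $\varepsilon\in(0,1]$, rank at most a fixed $K\ge1$, and $\mu\le\mu_n$. By Theorem 3.5 and Proposition 3.6, a uniformly consistent estimator exists for this class **if and only if** $\mu_n\to0$. Appendix B contains the proofs for this subsection.

### 3.2 Consistency with a fixed threshold

Our tools also strengthen the theory for FlipPA itself, under the remaining assumptions of HSD.

**Condition 3.7 (Convergent edge and fixed gap).** There are constants $\bar\sigma\ge0$ and $\varepsilon>0$ such that $\|N\|\to\bar\sigma$ in probability and $\Pr[\sigma_k>\|N\|+\varepsilon]\to1$.

In this subsection, $T$ and $\tau\in(0,\varepsilon)$ are fixed, and any sample quantile may be used.

**Theorem 3.8 (FlipPA under relative delocalization).** *Under Conditions 3.1 and 3.7, FlipPA is consistent if $\|R_1\circ S\|/\sigma_k(S)\to0$ in probability. This holds in particular if*
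$$\rho(S)\log^{1/4}(2k)=o(\sigma_k(S)).$$

Condition 3.7 gives $\sigma_k(S)\ge\varepsilon$ eventually, and the hypotheses of HSD give $\|R_1\circ S\|\to0$. For deterministic signals, Theorem 3.8 therefore contains their Theorems 3.5 and 3.8 at every rank. It also lets $\|R_1\circ S\|$ diverge without retuning $\tau$.

Define *deflated FlipPA* by using $R_t\circ(X-[X]_{j-1})$ in place of $R_t\circ X$ when testing component $j$, and stopping at the first failure. This applies the deflation idea of Dobriban and Owen (2019) to signflips.

**Theorem 3.9 (Deflation removes shadowing).** *Under Conditions 3.1 and 3.7, deflated FlipPA is consistent if $\mu\log(2k)\to0$.*

Both theorems are proved in Appendix C.

## 4 Discussion

Sign symmetry is enough both to certify a lower bound on the rank and to recover every perceptible component of a delocalized signal. Three limitations remain.

First, the constants are conservative. The margin $\delta_j$ falls below one only when $n$ is at least in the tens of thousands. Deflated FlipPA avoids these constants, but its guarantee is asymptotic. We report no numerical experiments.

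Second, our proofs use exact sign symmetry and a signal that does not depend on the noise. The argument of HSD can dispense with both when the flipped signal vanishes and the flips preserve the noise edge.

Third, we do not know whether the factor $\log(2k)$ in (3) is needed when the rank grows.

## References

- Arlot, S., Blanchard, G. and Roquain, E. (2010). Some nonasymptotic results on resampling in high dimension, I: Confidence regions. *Ann. Statist.* 38.
- Bandeira, A. and van Handel, R. (2016). Sharp nonasymptotic bounds on the norm of random matrices with independent entries. *Ann. Probab.* 44.
- Bao, Z., Cheong, K. M., Li, Y. and Qiu, J. (2026). Spike estimation from heteroscedastic noise via random splitting. arXiv:2609.11169.
- Buja, A. and Eyuboglu, N. (1992). Remarks on parallel analysis. *Multivariate Behav. Res.* 27.
- Choi, Y., Taylor, J. and Tibshirani, R. (2017). Selecting the number of principal components: estimation of the true rank of a noisy matrix. *Ann. Statist.* 45.
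- Ding, X. and Yang, F. (2022). Tracy–Widom distribution for heterogeneous Gram matrices with applications in signal detection. *IEEE Trans. Inform. Theory* 68.
- Dobriban, E. and Owen, A. (2019). Deterministic parallel analysis: an improved method for selecting factors and principal components. *J. R. Stat. Soc. B* 81.
- Eldridge, J., Belkin, M. and Wang, Y. (2018). Unperturbed: spectral analysis beyond Davis–Kahan. *Algorithmic Learning Theory*.
- Hong, D. and Cape, J. (2025). Network signflip parallel analysis for selecting the embedding dimension. arXiv:2509.05722.
- Hong, D., Sheng, Y. and Dobriban, E. (2020). Selecting the number of components in PCA via random signflips. arXiv:2012.02985. Numbering refers to the revised version.
- Horn, J. (1965). A rationale and test for the number of factors in factor analysis. *Psychometrika* 30.
- Jha, C. (2026). Nonparametric identification of latent dimension under heavy-tailed and mixed-signals. arXiv:2610.00588.
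- Landa, B. and Kluger, Y. (2025). The Dyson equalizer: adaptive noise stabilization for low-rank signal detection and recovery. *Inf. Inference*; arXiv:2306.11263.
- Landa, B., Strino, F., Parisi, F., Li, R. and Kluger, Y. (2026). Blind noise equalization for large data matrices under general variance profiles. arXiv:2611.08784.
- Latała, R., van Handel, R. and Youssef, P. (2018). The dimension-free structure of nonhomogeneous random matrices. *Invent. Math.* 214.
- Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.
- Mackey, L., Jordan, M., Chen, R., Farrell, B. and Tropp, J. (2014). Matrix concentration inequalities via the method of exchangeable pairs. *Ann. Probab.* 42.
- Owen, A. and Perry, P. (2009). Bi-cross-validation of the SVD and the nonnegative matrix factorization. *Ann. Appl. Stat.* 3.
- Seginer, Y. (2000). The expected norm of random matrices. *Combin. Probab. Comput.* 9.
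- Wu, C. F. J. (1986). Jackknife, bootstrap and other resampling methods in regression analysis. *Ann. Statist.* 14.

## Appendix A Proof of Theorem 3.2

By Condition 3.1, we may write $N=E\circ A$, where $A=|N|$ entrywise and $E$ is an independent uniform sign matrix. The matrices $E,R_1\circ E,\dots,R_T\circ E$ are then i.i.d. uniform. For a set $H$ of rows, $M^H$ denotes $M$ with those rows replaced by zero.

### A.1 Useful lemmas

We use two standard inequalities for i.i.d. uniform signs $d_i$. Hoeffding's inequality gives
$$\Pr\Big[\sum_i d_ia_i<-\sqrt{2L}\,\|a\|_2\Big]\le e^{-L}.$$
Talagrand's inequality (Ledoux and Talagrand, 1991, Theorem 4.7) applies to $g=\sup_{a\in\mathcal A}|\sum_id_ia_i|$. If $\|a\|_2\le s$ on $\mathcal A$, then
$$\Pr\big[|g-\operatorname{Med}g|>\sqrt{8L}\,s\big]\le4e^{-L}.\tag{5}$$

Section 1.2 showed that a signal can cancel a few large noise entries. The next lemma confines such cancellation to a few rows.

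**Lemma A.1 (Noise cannot stay hidden).** *Let $A$ be a fixed nonnegative matrix and let $L>0$. There is a set $H$ of at most $8L$ rows, depending only on $A$ and $L$, such that for every fixed matrix $\Delta$,*
$$\Pr\big[\|A^H\|_{\rm col}>2\|E\circ A+\Delta\|_{\rm col}\big]\le e^{-L}.$$

*Proof.* Among sets of at most $8L$ rows, choose $H$ to minimize $s=\|A^H\|_{\rm col}$. We may assume $s>0$. For column $l$ of $A$, let $r_l$ be the least number of entries that must be removed, largest first, to bring its norm strictly below $s$. Minimality of $s$ implies $\sum_lr_l>8L$.

Fix a column with $r_l\ge1$, and let $a>0$ be its $r_l$-th largest entry. Put $w_i=\min(A_{il},a)^2$ and $W=\sum_iw_i$. Then $W\ge r_la^2$. Also $W\ge s^2$, since removing only $r_l-1$ entries leaves norm at least $s$.

Let $\xi_i$ indicate that $E_{il}=\operatorname{sign}\Delta_{il}$, with $\operatorname{sign}0=1$. These indicators are i.i.d. Bernoulli$(1/2)$. Column $l$ of $E\circ A+\Delta$ has squared norm at least $\sum_i\xi_iw_i$. Since $\sum_iw_i^2\le a^2W$, Hoeffding's inequality gives
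$$\Pr\Big[\sum_i\xi_iw_i<W/4\Big]\le e^{-W/(8a^2)}\le e^{-r_l/8}.$$
The columns are independent. Hence all of them have norm below $s/2$ with probability at most $e^{-\sum_lr_l/8}\le e^{-L}$. ∎

### A.2 Proof of the theorem

Condition on $A$ and on the split. Fix $\nu$ with $\nu^2\in\{1,\frac12,\frac14,\dots\}$, and set
$$L=\log\frac{32jT}{\alpha\nu^2},\qquad x=\nu\sqrt L .$$
Apply Lemma A.1 to each block $A_{ab}$, and let $H$ be the union of the four row sets. Then $|H|\le32L$. Define the seminorm
$$f(M)=\max\{u^\top Mv:\ \|u\|_2\le1,\ \|u\|_\infty\le\nu,\ u_i=0\text{ for }i\in H,\ \|v\|_2\le1\}.$$

Put $\Delta^{(r)}_{ab}=S_{ab}-F^{(r)}_{ab}$. For fixed $r$, this matrix depends only on the signs of $E$ outside block $(a,b)$. Since $\sigma_j(X_{a'b'})\le\sigma_j$, the algorithm uses ranks $r_{ab}\le j-1$. Thus $Y_j=N+\Delta$, where block $(a,b)$ of $\Delta$ is one of $\Delta^{(0)}_{ab},\dots,\Delta^{(j-1)}_{ab}$. We take union bounds over these choices.

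**Step 1: the cut-off bounds the column norms.** For each $(a,b,r)$, apply Lemma A.1 conditionally on the signs outside the block. Outside an event of probability $4je^{-L}$, every block satisfies
$$\|A_{ab}^H\|_{\rm col}\le2\|(Y_j)_{ab}\|_{\rm col}\le2c_j.$$
Each column meets two blocks, and $\Delta=Y_j-N$. Therefore
$$\|A^H\|_{\rm col}\le\sqrt8\,c_j,\qquad\|\Delta_{ab}^H\|_{\rm col}\le3c_j.\tag{6}$$

**Step 2: flipping nearly preserves $f(N)$.** Every pair $(u,v)$ in the definition of $f$ satisfies, for any $M$,
$$\sum_{i,l}u_i^2v_l^2M_{il}^2\le\nu^2\|M^H\|_{\rm col}^2\|v\|_2^2.\tag{7}$$
The variables $f(N),f(R_1\circ N),\dots,f(R_T\circ N)$ share a median. Apply (5) to each, with $s=\nu\|A^H\|_{\rm col}$. Outside a further event of probability $4(T+1)e^{-L}$, for all $t$,
$$f(N)\le f(R_t\circ N)+2\sqrt{8L}\,\nu\|A^H\|_{\rm col}\le f(R_t\circ N)+16xc_j.\tag{8}$$

**Step 3: prediction error cannot lower the cut-off much.** Fix $t$ and put $E'=R_t\circ E$. Choose a maximizer $(u,v)$ for $f(E'\circ A)$ as a function of $E'$. For each $(a,b,r)$, consider
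$$\sum_{(i,l)\in\text{block }(a,b)}u_iv_l\,E'_{il}E_{il}\,(\Delta^{(r)}_{ab})_{il}.$$
Given $E'$ and the signs of $E$ outside the block, this is a sum of independent uniform signs with fixed coefficients. Let $v_b$ be the part of $v$ in column group $b$. By Hoeffding's inequality and (7), the sum is at least
$$-\sqrt{2L}\,\nu\,\|(\Delta_{ab}^{(r)})^H\|_{\rm col}\,\|v_b\|_2,$$
except with probability $e^{-L}$.

Take a union bound over $(a,b,r,t)$, and add the four bounds for the ranks actually used. We have $E'\circ E=R_t$ and $\sum_{a,b}\|v_b\|_2\le2\sqrt2$. By (6), outside a further event of probability $4jTe^{-L}$, for all $t$,
$$\|R_t\circ Y_j\|\ge u^\top(R_t\circ N)v+u^\top(R_t\circ\Delta)v\ge f(R_t\circ N)-12xc_j.$$
Choosing the minimizing $t$ and using (8) gives
$$f(N)\le(1+28x)c_j.\tag{9}$$
The total failure probability is at most $16jTe^{-L}=\alpha\nu^2/2$. Summing over $\nu$, inequality (9) holds for all the dyadic values simultaneously with probability at least $1-\alpha$.

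**Step 4: comparison with $\sigma_j$.** On this event, choose $\nu$ with $\nu^2/2<\hat\mu_j^2\le\nu^2$. For $w$ in the range of $\hat U_j$, let $u$ be $w$ with its coordinates in $H$ set to zero. Requiring $u$ to be orthogonal to the top $j-1$ left singular vectors of $S$ imposes $j-1$ linear constraints on $w$. So some unit vector $w$ meets them.

For this choice, $\|u\|_2\le1$, $\|u\|_\infty\le\|w\|_\infty\le\nu$ and $\|S^\top u\|_2\le\sigma_j(S)$. Moreover,
$$\|X^\top u\|_2\ge\sigma_j\|\hat U_j^\top u\|_2\ge\sigma_j\langle w,u\rangle\ge\sigma_j(1-|H|\nu^2)\ge\sigma_j(1-32x^2).$$
Since $\|N^\top u\|_2\le f(N)$, inequality (9) yields
$$(1-32x^2)\sigma_j\le\sigma_j(S)+(1+28x)c_j.$$
Now $1-32x^2\ge(1-28x)(1+28x)$. Dividing by $1+28x$ gives $(1-28x)\sigma_j\le\sigma_j(S)+c_j$.

Finally, $\nu\le\sqrt2\hat\mu_j$ and $L\le\log(32jT/(\alpha\hat\mu_j^2))$, so $28x\le\delta_j$. This proves the first claim. The second is trivial if $k=m$, and otherwise follows by taking $j=k+1$. ∎

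## Appendix B Proofs for Section 3.1

### B.1 Useful lemmas

In this subsection, $q\ge1$ is any integer, $\varepsilon\in(0,1]$, and
$$\gamma=56\mu\sqrt q/\varepsilon.$$

Let $B_i$ be fixed symmetric matrices and put $V=\sum_iB_i^2$. The matrix Khintchine inequality (Mackey et al., 2014, Section 7) gives
$$\mathbb E\operatorname{tr}\Big(\sum_id_iB_i\Big)^{2q}\le(2q)^q\operatorname{tr}V^q.$$
By Markov's inequality, for every positive $v\ge\|V\|$,
$$\Pr\Big[\Big\|\sum_id_iB_i\Big\|>\sqrt{2eqv}\Big]\le\frac{\operatorname{tr}V}{v}e^{-q}.\tag{10}$$
The scalar Khintchine inequality, applied coordinatewise with Minkowski's inequality in $L^q$, gives for fixed vectors $y_i$
$$\mathbb E\Big\|\sum_id_iy_i\Big\|_2^{2q}\le(2q)^q\Big(\sum_i\|y_i\|_2^2\Big)^q.\tag{11}$$

The first lemma shows that sign symmetry alone passes delocalization from the signal to the sample singular vectors.

**Lemma B.1 (Delocalization above the noise).** *Assume Condition 3.1. Fix sets $I$ of rows and $J$ of columns such that the row submatrices $U_I$ and $Z_J$ have $k$-th singular value at least $1/2$. Let $\hat U,\hat V$ hold the singular vectors of $X_{I,J}$ whose singular values exceed $(1+\varepsilon)\|N\|$, padded with zeros to lengths $n$ and $p$. With probability at least $1-2k\mu^{-2}e^{-q}$,*
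$$\|\hat U\|_{2,\infty},\ \|\hat V\|_{2,\infty}\le\gamma,\qquad\|N\hat V\|_{2,\infty},\ \|N^\top\hat U\|_{2,\infty}\le\gamma\|N\|.$$

*Proof.* Let $\Sigma$ be the diagonal matrix of these singular values. If there are none, the bounds are vacuous. Let $\Pi$ be the coordinate projection of $\mathbb R^{n+p}$ onto $I$ and $J$, and put
$$\mathcal N=\begin{pmatrix}0&N\\N^\top&0\end{pmatrix},\qquad W=\begin{pmatrix}U&0\\0&Z\end{pmatrix},\qquad\hat W=\begin{pmatrix}\hat U\\\hat V\end{pmatrix}.$$
The analogous dilation of $S$ has the same range as $W$. So the singular vector equations read
$$\hat W=\Pi WC+\Pi\mathcal N\hat W\Sigma^{-1}$$
for some matrix $C$. We have $\|\hat W\|=\sqrt2$ and $\|N\|\|\Sigma^{-1}\|\le(1+\varepsilon)^{-1}$. Hence $\|\Pi WC\|\le2\sqrt2$, and so $\|C\|\le4\sqrt2\le6$. Iterating the equation gives the convergent series
$$\hat W=\Pi\sum_{s\ge0}(\mathcal N\Pi)^sWC\Sigma^{-s},\qquad\mathcal N\hat W=\sum_{s\ge0}(\mathcal N\Pi)^{s+1}WC\Sigma^{-s}.$$

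Let $M_s=(\mathcal N\Pi/\|N\|)^s$, where $M_0$ is the identity and the ratio is read as zero if $N=0$. Put
$$\Xi=\sum_{s\ge0}(1+\varepsilon)^{-s}\|M_sW\|_{2,\infty}.$$
The two series give
$$\|\hat W\|_{2,\infty}\le6\Xi,\qquad\|\mathcal N\hat W\|_{2,\infty}\le12\|N\|\Xi.\tag{12}$$

It remains to bound $\Xi$. Let $D$ be an independent diagonal matrix of uniform signs. By Condition 3.1, $D\mathcal ND=_d\mathcal N$. This conjugation preserves $\|N\|$, and $D$ commutes with $\Pi$. Therefore
$$\|M_sW\|_{2,\infty}=_d\|DM_sDW\|_{2,\infty}=\|M_sDW\|_{2,\infty}.$$
Let $W_l$ be row $l$ of $W$, and put $b_i=\sum_l(M_s)_{il}^2\|W_l\|_2^2$. All rows and columns of $M_s$ have norm at most one. Hence $b_i\le\mu^2$ and $\sum_ib_i\le\|W\|_F^2=2k$. Applying (11) to each row, conditionally on $N$, gives
$$\mathbb E\|M_sW\|_{2,\infty}^{2q}\le(2q)^q\,\mathbb E\sum_ib_i^q\le(2q\mu^2)^q\,\frac{2k}{\mu^2}.$$
Since $\sum_s(1+\varepsilon)^{-s}\le2/\varepsilon$, the inequalities of Minkowski and Markov show that
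$$\Pr\big[\Xi>(2/\varepsilon)\mu\sqrt{2eq}\big]\le2k\mu^{-2}e^{-q}.$$
Combine this with (12) and $24\sqrt{2e}<56$. ∎

**Lemma B.2 (Flipping a delocalized error).** *Let $\lambda\ge0$, and let $\Delta$ be fixed with $\rho(\Delta)\le9\gamma\lambda$ and $\|\Delta\|_F\le58\sqrt k\lambda$. For a uniform sign matrix $R$,*
$$\Pr\big[\|R\circ\Delta\|>1200\mu q\lambda/\varepsilon\big]\le k\mu^{-2}e^{-q}.$$

*Proof.* The case $\lambda=0$ is trivial. Otherwise apply (10) to the matrices $\Delta_{il}(e_ie_{n+l}^\top+e_{n+l}e_i^\top)$. Here $V$ is diagonal, and its entries are the squared row and column norms of $\Delta$. Take $v=81\gamma^2\lambda^2$. Then $\operatorname{tr}V/v=2\|\Delta\|_F^2/v\le k/\mu^2$, and $9\cdot56\sqrt{2e}<1200$. ∎

### B.2 Proof of Theorem 3.5

**Step 1: each group retains the signal.** Let $U_1,U_2$ and $Z_1,Z_2$ be the parts of $U$ and $Z$ under the split. Writing $y_i^\top$ for row $i$ of $U$, we have
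$$U_1^\top U_1-U_2^\top U_2=\sum_id_iy_iy_i^\top.$$
The matrix $V=\sum_i\|y_i\|_2^2y_iy_i^\top$ has norm at most $\mu^2$ and trace at most $k\mu^2$. By (10), the difference has norm at most $\mu\sqrt{2eq}\le1/2$, except with probability $ke^{-q}$. The same holds for $Z$. The two Gram matrices sum to the identity. So, outside an event of probability $2ke^{-q}$, all four parts have $k$-th singular value at least $1/2$.

Condition on such a split. Apply Lemma B.1 to $X$ and to its four blocks. All five conclusions hold outside an event of probability $10k\mu^{-2}e^{-q}$. We assume them from now on.

**Step 2: the prediction error is delocalized.** Fix $j\le k_\varepsilon$. Put $\lambda=\sigma_j>(1+\varepsilon)\|N\|$ and $\Delta=Y_j-N$. We treat block $(1,1)$; the other blocks are handled identically.

Let $P=U_1U_2^+$ and $Q=Z_1Z_2^+$. Each has rank at most $k$, operator norm at most $2$, and row norms at most $2\mu$. Also $S_{12}=PS_{22}$, $S_{21}=S_{22}Q^\top$ and $S_{11}=PS_{22}Q^\top$. Therefore
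$$X_{12}=PX_{22}+G_1,\qquad X_{21}=X_{22}Q^\top+G_2,$$
where $G_1=N_{12}-PN_{22}$ and $G_2=N_{21}-N_{22}Q^\top$ have norm at most $3\lambda$.

Let $\hat U\Sigma\hat V^\top$ be the part of the SVD of $X_{22}$ strictly above $\lambda$. Its rank is at most $j-1<k$, and its singular vectors are among those covered by Lemma B.1. The prediction (2) equals
$$(P\hat U\Sigma+G_1\hat V)\,\Sigma^{-1}\,(\Sigma\hat V^\top Q^\top+\hat U^\top G_2).$$
Subtracting this from $S_{11}$ gives
$$\Delta_{11}=P\Big[(S_{22}-\hat U\Sigma\hat V^\top)Q^\top-\hat U\hat U^\top G_2\Big]-G_1\hat V\Big[\hat V^\top Q^\top+\Sigma^{-1}\hat U^\top G_2\Big].$$

We have $\|S_{22}-\hat U\Sigma\hat V^\top\|\le\|N\|+\lambda\le2\lambda$. So the first bracket has norm at most $7\lambda$, and the second has norm at most $5$. Lemma B.1 gives $\|G_1\hat V\|_{2,\infty}\le(\gamma+2\mu)\lambda$. Both summands have rank at most $k$. It follows that
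$$\|\Delta_{11}\|_{2,\infty}\le(24\mu+5\gamma)\lambda\le6\gamma\lambda,\qquad\|\Delta_{11}\|_F\le(14+15)\sqrt k\lambda.$$
The transposed argument gives $\|\Delta_{11}\|_{\rm col}\le6\gamma\lambda$. Assembling the four blocks, we obtain $\rho(\Delta)\le9\gamma\lambda$ and $\|\Delta\|_F\le58\sqrt k\lambda$.

**Step 3: the cut-off is small.** The $R_t$ are independent of the data and the split. We can therefore apply Lemma B.2 conditionally, for all $j\le k_\varepsilon$ and $t\le T$. The total failure probability is at most $k^2T\mu^{-2}e^{-q}$.

The matrices $N,R_1\circ N,\dots,R_T\circ N$ are exchangeable. So $\min_t\|R_t\circ N\|\le\|N\|$, except with probability at most $1/(T+1)$. Outside these events,
$$c_j\le\|N\|+1200\,\mu q\,\sigma_j/\varepsilon\qquad\text{for all }j\le k_\varepsilon.$$

**Step 4: the margin is small.** For $j\le k_\varepsilon$, Lemma B.1 gives $\hat\mu_j\le\gamma$. Our hypothesis gives $\mu\le\gamma\le1$. The function $y\mapsto y^2\log(B/y^2)$ increases on $(0,1]$ when $B\ge e$. Hence $\delta_j\le40\gamma\sqrt q=2240\mu q/\varepsilon$, and
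$$(1-\delta_j)\sigma_j-c_j\ge\Big(1-\frac{3440\mu q}{\varepsilon}\Big)\sigma_j-\|N\|\ge\Big(1-\frac\varepsilon2\Big)\sigma_j-\|N\|>0.$$
The last inequality uses $(1-\varepsilon/2)(1+\varepsilon)\ge1$. Thus $\hat k\ge k_\varepsilon$, except with probability at most
$$13k^2T\mu^{-2}e^{-q}+\frac1{T+1}\le\alpha+\frac1{T+1}.$$
Theorem 3.2 supplies the bound $\hat k\le k$, at a further cost of $\alpha$. ∎

### B.3 Proof of Theorem 3.4

We may assume $\varepsilon\le1$. Since $T\le2/\alpha$, we have $q\le1+2\log(8k/(\alpha\mu))$. The hypotheses then give $\mu q\to0$, so Theorem 3.5 applies eventually and its failure probability tends to zero. Condition 3.3 says that $\Pr[k_\varepsilon=k]\to1$. ∎

### B.4 Proof of Proposition 3.6

Let $B$ have ones in its top-left $d\times d$ block and zeros elsewhere. Let $\pi$ be the probability that the estimator returns $1$ on input $B$.

In the model $S=B$, $N=0$, we have $k=1$ and $\mu=d^{-1/2}$, and the error probability is $1-\pi$. In the model $S=0$, $N=E\circ B$, the data equal $B$ with probability $2^{-d^2}$, so the error probability is at least $2^{-d^2}\pi$. One of these two errors is at least $2^{-d^2-1}$. ∎

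## Appendix C Proofs for Section 3.2

Under Conditions 3.1 and 3.7, $\|R_t\circ N\|=\|N\|+o_P(1)$ for each $t$. Weyl's inequality gives $\sigma_{k+1}\le\|N\|$ when $k<m$, and over-selection is impossible when $k=m$. Since $T$ is fixed, a bound proved for each trial also holds for the sample quantile.

### C.1 Proof of Theorem 3.8

Write $R=R_t$. Since $\rho(S)\le\|R\circ S\|$, inequality (4) shows that $\mu\to0$.

*No over-selection.* The identity $S=UU^\top S$ gives $|S_{il}|\le\mu\rho(S)$. Let $u,v$ be leading singular vectors of $R\circ N$. By Condition 3.1, $R$ is independent of $R\circ N$. Hoeffding's inequality therefore gives $u^\top(R\circ S)v\ge-\sqrt\mu\,\rho(S)$, except with probability $e^{-1/(2\mu)}$.

Using $\rho(S)\le\|R\circ X\|+\|R\circ N\|$, we get
$$\|R\circ X\|\ge\|R\circ N\|-\sqrt\mu\big(\|R\circ X\|+\|R\circ N\|\big).$$
Rearranging gives
$$\|R\circ X\|\ge\frac{1-\sqrt\mu}{1+\sqrt\mu}\|R\circ N\|=\|N\|+o_P(1).$$
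Since $\tau>0$, component $k+1$ is discarded with probability tending to one.

*No under-selection.* Put $g=\sigma_k-\|N\|$, which exceeds $\varepsilon$ with probability tending to one. Weyl's inequality gives $\sigma_k(S)\le g+2\|N\|$. Thus
$$\|R\circ X\|+\tau\le\|R\circ N\|+\|R\circ S\|+\tau\le\|N\|+\tau+o_P(1)(1+g).$$
Since $\tau<\varepsilon$, this is less than $\|N\|+g=\sigma_k$ with probability tending to one.

*The sufficient condition.* We use three facts about an $a\times b$ matrix $M$, with universal implied constants:
$$\mathbb E\|R\circ M\|\lesssim\rho(M)\log^{1/4}(a+b),$$
$$\mathbb E\|R\circ M\|\lesssim\rho(M)+\Big(\sum_{i,l} M_{il}^6\Big)^{1/6},$$
$$\sum_{i,l} M_{il}^4\le\operatorname{rank}(M)^2\rho(M)^4.$$
The first is due to Seginer (2000); see also Bandeira and van Handel (2016). The second follows from Latała, van Handel and Youssef (2018), as shown in Lemma B.3 and the proof of Theorem 3.9 of HSD. The third is Lemma B.2 of HSD.

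Write $S=S'+S''$, where $S'$ keeps the entries of magnitude above $\rho(S)/k$. By the third fact, $S'$ has at most $k^6$ nonzero entries, and $\sum_{i,l}(S''_{il})^6\le\rho(S)^6$. Apply the first fact to the nonzero rows and columns of $S'$, and the second to $S''$. This gives
$$\mathbb E\|R\circ S\|\lesssim\rho(S)\log^{1/4}(2k).$$
Markov's inequality completes the proof. ∎

### C.2 Proof of Theorem 3.9

Use Lemmas B.1 and B.2 with $\varepsilon'=\min(1,\varepsilon/(\bar\sigma+1))$ in place of $\varepsilon$, and with $q=\lceil\log(32k^2/\mu^3)\rceil$. Then $\mu q\to0$ and $k^2\mu^{-2}e^{-q}\to0$. With probability tending to one, $\sigma_k>(1+\varepsilon')\|N\|$ and the conclusion of Lemma B.1 holds for the full matrix $X$.

On this event, fix $j\le\min(k+1,m)$. Let $\hat V$ hold the top $j-1$ right singular vectors of $X$, and put $\lambda_j=\max(\sigma_j,\|N\|)$. Then
$$\Delta_j:=X-[X]_{j-1}-N=S(I-\hat V\hat V^\top)-N\hat V\hat V^\top.$$
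The first term has norm at most $\sigma_j+\|N\|\le2\lambda_j$, and its columns lie in the range of $U$. Both terms have rank at most $k$. Hence
$$\|\Delta_j\|_{2,\infty}\le(2\mu+\gamma)\lambda_j,\qquad\|\Delta_j\|_F\le3\sqrt k\lambda_j.$$
The transposed argument gives the same bound for $\|\Delta_j\|_{\rm col}$.

Lemma B.2 and a union bound now give, uniformly over these $j$ and all $t$,
$$\Big|\,\|R_t\circ(X-[X]_{j-1})\|-\|N\|\,\Big|\le o_P(1)(1+\lambda_j).$$
For $j\le k$, we have $\lambda_j=\sigma_j>\|N\|+\varepsilon$. All these components are therefore kept with probability tending to one, as in Section C.1. For $j=k+1$, we have $\lambda_j=\|N\|$. The quantile plus $\tau$ then exceeds $\|N\|\ge\sigma_{k+1}$ with probability tending to one, and the procedure stops. ∎
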